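\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\env}{\mathcal{E}}

\begin{document}

\title[Critical BPRE with immigration: the surviving families]
{Critical branching processes in random environment with immigration:
number, ages and sizes of the surviving families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the diversity of a critical branching process with immigration in an
i.i.d.\ random environment, for general offspring and immigration laws. Almost
surely, the families alive at time $n$, classified by age and by size, are
approximated by a constant multiple of the prospective minima of the associated
random walk. In the stable case the rescaled number $N_n$ of these families
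converges to the height process of the limiting L\'evy process. In the finite
variance case $N_n$ obeys Fisher's logarithmic law, with Gaussian fluctuations.
Under Spitzer's condition we also prove a local limit theorem for
$\mathbf{P}(N_n=k)$ which is uniform in $k$ and thus ranges from the survival of
a single family to the typical level of diversity.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with a population which is supplied by immigration and whose
reproduction law is drawn anew at every generation. Let $(F,G)$ be a random pair
of probability measures on $\N_0:=\{0,1,2,\ldots\}$, with possibly dependent
components. The random environment is a sequence $\env=\{(F_n,G_n),n\in\N\}$ of
independent copies of this pair. We identify a measure with its generating
function. The branching process with immigration in random environment (BPIRE)
is defined by
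\[
Y_0=0,\qquad Y_n=\xi_{n1}+\ldots+\xi_{nY_{n-1}}+\eta_n,\quad n\in\N .
\]
Here, given $\env$, the variables $\xi_{nl}$ and $\eta_n$ are all independent,
$\xi_{nl}$ has law $F_n$ and $\eta_n$ has law $G_n$.

The $(i,n)$-clan consists of the members of generation $n$ who descend from the
$\eta_i$ immigrants of generation $i$ (for $i=n$, of these immigrants
themselves). We denote its size by $Z_{i,n}$ and put
\[
N_n:=\#\{1\leq i\leq n:Z_{i,n}>0\}.
\]
If the immigrants of each generation bring a new type or species, then $N_n$ is
the species richness of the population and the $Z_{i,n}$ are the species
abundances. Our aim is to find how many clans coexist at a large time, when they
were founded, and how large they are.

The study of this question was started by Smadi and Vatutin \cite{SV21}. For a
critical process with geometric offspring laws and one immigrant per generation,
they found the asymptotic probability that a prescribed clan is the only
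survivor. The size of this clan is studied in \cite{VS22}, and the subcritical
case in \cite{VD21}. These papers concern a rare event, and rest on explicit
formulas for compositions of geometric generating functions. Other work on
critical BPIRE's deals with the total population: recurrence \cite{Ba14}, life
periods \cite{DLVZ20} and a functional limit theorem \cite{Af21}. Irons and
Jordan \cite{IJ26} recently proved null recurrence by showing that, with an
infinite past, infinitely many clans are alive. In a constant environment much
more is known. Birth and death processes with immigration produce the logarithmic
law of Fisher, Corbet and Williams \cite{FCW43}, by which the number of species is
proportional to the logarithm of the number of individuals; see
\cite{Ke48,La11,Ri11}. We are not aware of earlier results on the growth of $N_n$
in a critical random environment, even for geometric laws.

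Let $X_n:=\log F_n'(1)$, and let $S_0:=0$, $S_n:=X_1+\ldots+X_n$ be the
associated random walk. We write $X:=\log F'(1)$ and let $\eta$ have law $G$
given $(F,G)$. Put
\[
\zeta:=\frac{F''(1)}{F'(1)\max(F'(1),1)},\qquad
\tau:=\min\{n\geq1:S_n>0\},\qquad r_n:=\PP(\tau>n),
\]
and
\[
V(x):=\sum_{n\geq0}\PP(S_n\geq-x,\tau>n),\quad x\geq0 .
\]
Each theorem uses some of the following assumptions.

\medskip
\noindent\textbf{Hypothesis A1}. $X$ is a.s.\ finite, $\PP(\eta>0)>0$, and the
process is critical, that is, $\limsup S_n=+\infty$ and $\liminf S_n=-\infty$ a.s.

\medskip
\noindent\textbf{Hypothesis A2}. For some $\beta\in(0,1]$ we have
$\EE[\eta^\beta]<\infty$ and $\EE[\zeta^\beta V(X^+)]<\infty$.

\medskip
\noindent\textbf{Hypothesis A3}. Spitzer's condition holds:
$\PP(S_n>0)\to\rho\in(0,1)$.

\medskip
\noindent\textbf{Hypothesis A4}. For some $\beta\in(0,1]$ the random variable
$\EE[\eta^\beta+\zeta^\beta|X]$ is bounded.

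\medskip
By duality, $V$ is the renewal function of the weak descending ladder heights.
Hence $V(dy)$ gives bounded mass to unit intervals, and $V(x)\leq C(1+x)$. Since
$\int\PP(X>y)V(dy)=\PP(\tau<\infty)=1$, we have $\EE V(X^+)<\infty$, so that A4
implies A2. If $\EE X^2<\infty$, then A2 only asks that $\eta$ and $\zeta$ have a
moment of some positive order. The variable $\zeta$ is bounded for geometric,
Poisson and uniformly bounded offspring laws. In particular, the model of
\cite{SV21} satisfies all four hypotheses.

Call $i<n$ a prospective minimum at time $n$ if $S_i<\min(S_{i+1},\ldots,S_n)$.
For $x\geq0$ and integers $0\leq t\leq n$ set
\begin{align*}
N_n(x,t)&:=\#\{1\leq i\leq t:Z_{i,n}\geq e^x\},\\
H_n(x,t)&:=\#\{0\leq i<t:\ i\text{ is a prospective minimum at time }n,\
S_n-S_i\geq x\},
\end{align*}
so that $N_n=N_n(0,n)$. We put $H_n:=H_n(0,n)$. Our first result says that the
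ages and sizes of the clans can be read off the associated random walk. It
requires no regularity of the law of $X$.

\begin{theorem}\label{T_strong}
Assume A1 and A2, and let $\theta\in(0,\infty)$ be given by \eqref{theta} below.
Then

1) $N_n/H_n\to\theta$ in probability;

2) with probability one, for all large $n$, all $x\geq0$ and all $0\leq t\leq n$,
\begin{equation}\label{strong}
|N_n(x,t)-\theta H_n(x,t)|\leq(\log n)^3\sqrt{1+H_n(x,t)} .
\end{equation}
\end{theorem}

Under A3 the sequence $r_n$ is regularly varying with index $-\rho$
\cite[Theorem 8.9.12]{BGT87}. Put
\[
c_n:=\frac1{\Gamma(1-\rho)r_n}.
\]
Let $\sigma$ be the subordinator with $\EE e^{-z\sigma_t}=\exp(-tz^\rho)$, and
let $g_\rho$ be the density of $\inf\{t:\sigma_t>1\}$, that is, the
Mittag-Leffler density. It is continuous on $[0,\infty)$, vanishes at infinity,
and $g_\rho(0)=1/\Gamma(1-\rho)$.

For a strictly stable L\'evy process $\mathcal S$ with $\PP(\mathcal S_1>0)=\rho$,
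let $\mathcal H_t$ be the total local time at the supremum of the reversed process
$(\mathcal S_t-\mathcal S_{(t-s)-},\,0\leq s\leq t)$. The local time $L$ is
normalised by $\EE\int_0^\infty e^{-s}dL_s=1$. If $\mathcal S$ has no negative
jumps, then $\mathcal H$ is the continuous height process which codes the stable
L\'evy forest \cite{LL98,DL02}. In the Brownian case it is a reflected Brownian
motion. Here jumps of both signs are allowed.

\begin{theorem}\label{T_functional}
Assume A1--A3. Then

1) $N_n/(\theta c_n)$ converges in distribution to the law with density $g_\rho$;

2) if, in addition, $S_n/a_n$ converges in distribution to $\mathcal S_1$ for some
constants $a_n>0$, then $\mathcal H$ has a c\`adl\`ag version without positive
jumps, and
\[
\left(\frac{S_{\lfloor nt\rfloor}}{a_n},\frac{N_{\lfloor nt\rfloor}}{\theta c_n}
\right)_{t\geq0}\Longrightarrow(\mathcal S_t,\mathcal H_t)_{t\geq0}
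\]
in the product of the Skorokhod topologies $J_1$ and $M_1$. When $\mathcal H$ is
continuous, $M_1$ may be replaced by locally uniform convergence.
\end{theorem}

In the finite variance case the environment can be eliminated from the
statement, and we recover Fisher's law.

\begin{theorem}\label{T_Fisher}
Assume A1, A2, $\EE X=0$ and $\EE X^2<\infty$. Put
$\alpha:=\theta/\EE S_\tau\in(0,\infty)$. Then

1) in probability,
\[
\frac1{\log Y_n}\sup_{x\geq0}\big|N_n(x,n)-\alpha(\log Y_n-x)^+\big|\to0 ,
\]
and in particular $N_n/\log Y_n\to\alpha$;

2) if $\EE(X^+)^3<\infty$, then $(N_n-\alpha\log Y_n)/\sqrt{\log Y_n}$ converges
in distribution to a centred normal law with positive variance.
\end{theorem}

The last result describes the individual probabilities $\PP(N_n=k)$.

\begin{theorem}\label{T_local}
Assume A1, A3 and A4. There are constants $\pi_0\geq0$ and
$\pi_1,\pi_2,\ldots>0$, with $\pi_k\to1/\theta$ as $k\to\infty$, such that
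\[
\lim_{n\to\infty}\ \sup_{k\geq0}\left|c_n\PP(N_n=k)
-\pi_k\,g_\rho\Big(\frac{k}{\theta c_n}\Big)\right|=0 .
\]
\end{theorem}

Thus $\PP(N_n=k)\sim\pi_kr_n$ for fixed $k\geq1$, and $\PP(N_n=k)\sim r_n/\theta$
if $k\to\infty$ and $k=o(c_n)$. In the model of \cite{SV21} the newest clan is
always present, so the survival of a single family is the event $\{N_n=2\}$.
Theorem \ref{T_local} does not specify the founder of this family, as \cite{SV21}
does. It shows instead that this event has the same order of probability as any
other value of $N_n$ up to the typical one.

The associated random walk gives an intuitive explanation of these results. A
clan founded at time $i$ has a fair chance to be alive at time $n$ only if the
walk does not go far below $S_i$ on $[i,n]$, and its size is then about
$e^{S_n-S_i}$. Read backwards from $n$, the prospective minima become ladder
epochs, which cut the past into i.i.d.\ blocks. However long a block is, the
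reversed walk spends little time near its maximum there, so the block leaves a
bounded number of clans. Hence $N_n$ is proportional to the number of blocks,
while $\log Y_n$ is close to the sum of their heights. The diversity is low when
one block covers almost all of the past, which has probability of order $r_n$.

Two difficulties have to be overcome. First, the blocks interact through a
nonlinear Markov chain of survival probabilities, for which no explicit formula
is available. We show that it forgets its initial state exponentially fast.
Second, Theorem \ref{T_local} needs moment bounds conditionally on the number of
blocks. We get them by biasing one block by its length, which requires no local
asymptotics for $\tau$. Several ingredients are borrowed. Prospective minima were
used in \cite{AGKV05} for processes without immigration, and reversed compositions
of generating functions in \cite{DLVZ20}. Observing a critical recursion at ladder
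epochs is a standard device for affine recursions, see \cite{BBE97}.

Section \ref{sec_aux} introduces the blocks and establishes the main estimates.
Theorems \ref{T_strong}, \ref{T_functional}, \ref{T_Fisher} and \ref{T_local} are
proved in Sections \ref{sec_strong}, \ref{sec_stable}, \ref{sec_var} and
\ref{sec_local}, respectively.

The letter $C$ stands for a positive constant whose value may change at each
occurrence, and $C_p$ for such a constant depending on $p$. We write
$\|\cdot\|_p$ for the norm of $L^p(\PP)$.

\section{Auxiliary results}\label{sec_aux}

Hypotheses A1 and A2 are in force from now on.

\subsection{Time reversal and blocks}

The functions $\phi_j(u):=1-F_j(1-u)$ and $\gamma_j(u):=1-G_j(1-u)$ are
nondecreasing and concave on $[0,1]$, and vanish at zero. For $u\in(0,1]$ define
\[
u_0:=u,\qquad u_j:=\phi_j(u_{j-1}),\qquad p_j(u):=\gamma_j(u_{j-1}),\quad j\in\N .
\]
Note that $0<u_j\leq e^{S_j}$, and that $u_{j-1}<1$ implies $u_j<1$ and $p_j(u)<1$.

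Given $\env$ the clans are independent, and $Z_{i,n}$ has generating function
$G_i\circ F_{i+1}\circ\cdots\circ F_n$. Let $Z^{(j)}$, $j\in\N$, be independent
given $\env$, with generating functions $G_j\circ F_{j-1}\circ\cdots\circ F_1$.
Thus
\begin{equation}\label{gf}
\EE\big[(1-u)^{Z^{(j)}}\big|\env\big]=1-p_j(u).
\end{equation}
Let $\tau_0=0<\tau_1=\tau<\tau_2<\ldots$ be the strict ascending ladder epochs of
the walk, and put $t_m:=\tau_m-\tau_{m-1}$. Reversing the order of the first $n$
elements of $\env$, we see that, for each fixed $n$, the joint law of $Y_n$,
$N_n(\cdot,\cdot)$ and $H_n(\cdot,\cdot)$ is unchanged if we redefine
$Y_n:=\sum_{j\leq n}Z^{(j)}$ and
\begin{align*}
N_n(x,t)&:=\#\{n-t<j\leq n:Z^{(j)}\geq e^x\},\\
H_n(x,t)&:=\#\{m\geq1:n-t<\tau_m\leq n,\ S_{\tau_m}\geq x\}.
\end{align*}
We use this reversed model unless otherwise stated. In it, $H_n=m$ means that
$\tau_m\leq n<\tau_{m+1}$.

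Let $\omega_j$ be i.i.d.\ uniform on $(0,1)$ and independent of $\env$. By a
quantile transformation we may assume that $Z^{(j)}>0$ if and only if
$\omega_j\leq p_j(1)$. Given $\env$, the variable $N_n$ is a sum of independent
indicators, with mean and variance
\[
A_n:=\sum_{j=1}^np_j(1),\qquad B_n:=\sum_{j=1}^np_j(1)(1-p_j(1)).
\]

The $m$th block is $\{(F_j,G_j,\omega_j),\ \tau_{m-1}<j\leq\tau_m\}$. The blocks
are i.i.d. With the first one we associate
\begin{gather*}
h:=S_\tau,\qquad\Phi(u):=u_\tau,\qquad
K:=\sum_{j=1}^\tau\zeta_je^{\max(S_{j-1},S_j)-h},\\
D(u):=\sum_{j=1}^\tau I\{\omega_j\leq p_j(u)\},\qquad
\Lambda(u):=\sum_{j=1}^\tau p_j(u),\qquad
\Upsilon(u):=\sum_{j=1}^\tau p_j(u)(1-p_j(u)),
\end{gather*}
where $\zeta_j$ is the value of $\zeta$ for $F_j$. The same objects for the $m$th
block carry the subscript $m$. Put
\[
U_0^u:=u,\qquad U_m^u:=\Phi_m(U_{m-1}^u),\qquad U_m:=U_m^1 .
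\]
Then $N_{\tau_m}$, $A_{\tau_m}$ and $B_{\tau_m}$ are the sums over $i\leq m$ of
$D_i(U_{i-1})$, $\Lambda_i(U_{i-1})$ and $\Upsilon_i(U_{i-1})$. The function $D$ is
nondecreasing, $\EE[D(u)|\env]=\Lambda(u)$, and $\Lambda$ is concave. Hence, for
$u\leq u'$,
\begin{equation}\label{lip}
|\Upsilon(u')-\Upsilon(u)|\leq\Lambda(u')-\Lambda(u)\leq\Lambda(1)(1-u/u').
\end{equation}

\begin{lemma}\label{L_block}
We have $\EE K^\beta<\infty$, $\|\Lambda(1)\|_p\leq\|D(1)\|_p\leq Cp$ for
$p\geq1$, and
\begin{equation}\label{affine}
\frac1{\Phi(u)}\leq\frac{e^{-h}}u+K,\quad u\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
Retain each child of an individual with probability $u$. The second moment
inequality for the number of retained children gives the classical bound
\cite{Ag75}
\[
\frac1{1-F(1-u)}\leq\frac1{F'(1)u}+\frac{F''(1)}{F'(1)^2}.
\]
Thus $e^{S_j}/u_j\leq e^{S_{j-1}}/u_{j-1}+\zeta_je^{\max(S_{j-1},S_j)}$, and
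summing over $j\leq\tau$ yields \eqref{affine}. The $j$th term of $K$ is at most
$\zeta_j\min(1,e^{S_{j-1}+X_j^+})$. Therefore
\[
\EE K^\beta\leq\EE\Big[\zeta^\beta\int\min\big(1,e^{\beta(X^+-y)}\big)V(dy)\Big]
\leq C\,\EE[\zeta^\beta V(X^+)]<\infty .
\]

Let $\PP_x$ refer to the walk started at $x\leq0$, with $\tau$ still the first
time it is positive. Put
\[
\Sigma:=\sum_{j=0}^{\tau-1}e^{\beta S_j},\qquad
D^*:=\sum_{j=1}^\tau I\{\omega_j\leq\gamma_j(e^{S_{j-1}})\}.
\]
Cutting the path at its ladder epochs, we get
\begin{equation}\label{green}
\EE_x\Sigma=\sum_{m\geq0}\EE\big[e^{\beta(x+S_{\tau_m})};x+S_{\tau_m}\leq0\big]
\int e^{-\beta y}V(dy)\leq C,
\end{equation}
since renewal measures give bounded mass to unit intervals. As
$\EE\gamma_j(u)\leq\EE\min(1,\eta u)\leq Cu^\beta$, it follows that
$\sup_{x\leq0}\EE_xD^*\leq C$. The strong Markov property at the $k$th nonzero
term of $D^*$ now gives $\PP(D^*\geq k+l)\leq\PP(D^*\geq k)\,C/l$ for all
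$k,l\in\N$. So $D^*$ has an exponentially decaying tail. It remains to note that
$D(1)\leq D^*$ under $\PP$, and to apply Jensen's inequality.
\end{proof}

\subsection{The chain of survival probabilities}

The next proof uses a weighted contraction argument in the spirit of \cite{HM11}.

\begin{lemma}\label{L_contr}
There is $\lambda<1$ such that, for all $u\in(0,1]$ and $m\geq0$,
\[
\EE(U_m^u)^{-\beta}\leq\lambda^mu^{-\beta}+C,\qquad
\EE\big[1-U_m^u/U_m\big]\leq C\lambda^mu^{-2}.
\]
\end{lemma}

\begin{proof}
By \eqref{affine}, $\EE\Phi(u)^{-\beta}\leq\lambda_0u^{-\beta}+C_0$, where
$\lambda_0:=\EE e^{-\beta h}<1$ and $C_0:=\EE K^\beta$. The first bound follows by
iteration.

The generating function $1-\Phi(1-s)$ has mean $e^h>1$, so $\Phi$ is strictly
concave. Hence
\[
\kappa(u):=\max_{u\leq v\leq1}\frac{v\Phi'(v)}{\Phi(v)}<1,\qquad
\log\frac{\Phi(u')}{\Phi(u)}\leq\kappa(u)\log\frac{u'}u\quad(u\leq u').
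\]
Choose $u_*\in(0,1)$ with $2C_0\leq(1-\lambda_0)u_*^{-\beta}$, and then
$\varepsilon>0$ with $\EE\kappa(u_*)+\varepsilon C_0<1$. For
$\mathcal V(u):=1+\varepsilon u^{-\beta}$ we have
\[
\EE[\kappa(u)\mathcal V(\Phi(u))]\leq
\begin{cases}
1+\frac12(1+\lambda_0)\varepsilon u^{-\beta},&u\leq u_*,\\
\EE\kappa(u_*)+\varepsilon C_0+\lambda_0\varepsilon u^{-\beta},&u>u_*.
\end{cases}
\]
In both cases this is at most $\lambda\mathcal V(u)$, for some
$\lambda\in(\lambda_0,1)$ not depending on $u$. By induction,
\[
\EE[\mathcal V(U_m^u)\log(U_m/U_m^u)]\leq\lambda^m\mathcal V(u)\log(1/u),
\]
which implies the second bound.
\end{proof}

The sequence $\Phi_1\circ\cdots\circ\Phi_m(1)$ is nonincreasing, and its $m$th
term is distributed as $U_m$. The law of its limit is therefore invariant for the
chain. Let $\bar U$ have this law and be independent of the blocks. Lemma
\ref{L_contr} gives $\EE\bar U^{-\beta}<\infty$. Define
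\begin{equation}\label{theta}
\theta:=\EE\Lambda(\bar U)=\EE D(\bar U),\qquad\theta^*:=\EE\Upsilon(\bar U).
\end{equation}
Since $\Phi(1)<1$ on $\{X_1<0\}$, we have $\PP(\bar U<1)>0$. If $\bar U<1$ and
$G_1(0)<1$, then $0<p_1(\bar U)<1$. Thus $0<\theta^*\leq\theta<\infty$.

The total effect of the initial state is measured by the nonincreasing function
\[
\Delta(u):=\sum_{m\geq1}\big(\Lambda_m(U_{m-1})-\Lambda_m(U_{m-1}^u)\big).
\]
By \eqref{lip}, the independence of the blocks and Lemmas \ref{L_block} and
\ref{L_contr},
\begin{equation}\label{Delta}
\|\Delta(u)\|_p\leq C_p\sum_{m\geq0}\min(1,\lambda^mu^{-2})^{1/p}
\leq C_p(1+\log(1/u)).
\end{equation}

\begin{lemma}\label{L_window}
Let $f$ be one of $D,\Lambda,\Upsilon$, and let $\theta_f:=\EE f(\bar U)$. For all
$p\geq2$ and $0\leq a<b$,
\[
\Big\|\sum_{m=a+1}^b\big(f_m(U_{m-1})-\theta_f\big)\Big\|_p\leq Cp^2\sqrt{b-a}.
\]
\end{lemma}

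\begin{proof}
We use Gordin's martingale approximation \cite{Go69}. Put
\[
\psi_f(u):=\sum_{m\geq1}\big(\EE f_m(U_{m-1}^u)-\theta_f\big).
\]
Compare the chains started at $u$ and at $\bar U$ with the one started at $1$. By
\eqref{lip} and \eqref{Delta}, the series converges absolutely, and the sum of the
absolute values of its terms is at most
$\EE\Delta(u)+\EE\Delta(\bar U)\leq C(1+\log(1/u))$. Hence
\begin{equation}\label{poisson}
\psi_f(u)=\EE f(u)-\theta_f+\EE\psi_f(\Phi(u)),
\end{equation}
and $d_m:=f_m(U_{m-1})-\theta_f+\psi_f(U_m)-\psi_f(U_{m-1})$ are martingale
differences. As $\sup_m\EE U_m^{-\beta}<\infty$, we have
$\|\psi_f(U_m)\|_p\leq Cp$, and so $\|d_m\|_p\leq Cp$ by Lemma \ref{L_block}. The
claim follows from Burkholder's inequality \cite{Bu88}, which gives
$\|\sum d_m\|_p\leq(p-1)(\sum\|d_m\|_p^2)^{1/2}$.
\end{proof}

\section{The case of an arbitrary oscillating walk}\label{sec_strong}

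\begin{proof}[Proof of Theorem \ref{T_strong}]
Lemma \ref{L_window} with $p=4$ shows that $N_{\tau_m}/m\to\theta$ a.s. In the
reversed model $H_n\to\infty$ a.s.\ and
$N_{\tau_{H_n}}\leq N_n\leq N_{\tau_{H_n+1}}$. This proves point 1).

For point 2), write $D_m:=D_m(U_{m-1})$ and $l:=\lceil C_1\log n\rceil$. We claim
that, for a large enough constant $C_1$, the following statements hold together
with probability $1-O(n^{-2})$:
\begin{itemize}
\item[(a)] $|\sum_{a<m\leq b}D_m-\theta(b-a)|\leq C(\log n)^2\sqrt{b-a}$ for all
$0\leq a<b\leq n+1$;
\item[(b)] $Z^{(j)}\leq n^{3/\beta}e^{S_{j-1}}$ for all $j\leq n$;
\item[(c)] $S_{\tau_{m+l}}-S_{\tau_m}>(3/\beta)\log n$ for all $0\leq m\leq n$;
\item[(d)] $1+K_1+\ldots+K_n\leq n^{3/\beta}$;
\item[(e)] if $l<m\leq n+1$ and $\tau_{m-1}<j\leq\tau_m$, then either $Z^{(j)}=0$
or $\log Z^{(j)}>S_{\tau_{m-l}}$.
\end{itemize}

For (a), apply Markov's inequality and Lemma \ref{L_window} with $p=5\log n$. For
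(b), condition on the environment and on the number of founders of the clan to get
$\PP(Z^{(j)}>ye^{S_{j-1}})\leq\EE\min(1,\eta/y)\leq Cy^{-\beta}$. For a given $m$,
(c) fails with probability at most $n^{3/\beta}(\EE e^{-h})^l$. Statement (d)
follows from $\EE K^\beta<\infty$.

To prove (e), fix $m$ and put $u:=\frac12\exp(-S_{\tau_{m-l}})$, which is a
function of $\env$. If $1\leq z\leq\exp(S_{\tau_{m-l}})$, then $(1-u)^z\geq1/2$.
By \eqref{gf}, $\EE[(1-u)^{Z^{(j)}};Z^{(j)}>0|\env]=p_j(1)-p_j(u)$. So, given
$\env$, (e) fails for this $m$ with probability at most
\begin{equation}\label{small}
2\big(\Lambda_m(U_{m-1})-\Lambda_m(U_{m-1}^u)\big).
\end{equation}
Iterating \eqref{affine} gives $1/U_{m-l}^u\leq2+K_1+\ldots+K_{m-l}$, which is at
most $2n^{3/\beta}$ under (d). By monotonicity, we may then bound \eqref{small} by
restarting the two chains at index $m-l$ from the deterministic points $1$ and
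$n^{-3/\beta}/2$. By \eqref{lip} and Lemma \ref{L_contr}, the resulting expression
has expectation at most $C\lambda^ln^{6/\beta}$. The claim follows.

Assume (a)--(e), and consider a nonempty clan $j\leq n$ of the $m$th block. Since
$S_{j-1}\leq S_{\tau_{m-1}}$, we have
\begin{equation}\label{rank}
\log Z^{(j)}<S_{\tau_{m-1+l}},\qquad\text{and}\qquad
\log Z^{(j)}>S_{\tau_{m-l}}\ \text{ if }m>l .
\end{equation}
Given $x$ and $t$, let $\nu$ be the first $m\geq1$ with $\tau_m>n-t$ and
$S_{\tau_m}\geq x$. Then $H_n(x,t)=(H_n-\nu+1)^+$. By \eqref{rank}, $N_n(x,t)$
counts all nonempty clans of the blocks $\nu+l\leq m\leq H_n$, and no clan of the
blocks $m\leq\nu-l$. Thus
\[
\sum_{m=\nu+l}^{H_n}D_m\leq N_n(x,t)\leq\sum_{m=(\nu-l)^++1}^{H_n+1}D_m .
\]
The first sum has between $H_n(x,t)-l$ and $H_n(x,t)$ terms, and the second has at
most $H_n(x,t)+l$ terms. Now (a) gives
\[
|N_n(x,t)-\theta H_n(x,t)|\leq\theta l+C(\log n)^2\sqrt{H_n(x,t)+l},
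\]
which implies \eqref{strong} for large $n$. For each $n$, the probability that
\eqref{strong} fails for some $x,t$ is the same in the original and in the
reversed model. The Borel--Cantelli lemma completes the proof.
\end{proof}

We note one more consequence of (a)--(e). Let $l':=\lceil(\log n)^5\rceil$, with
$n$ large. By (a), any $l'$ consecutive blocks among the first $n$ contain a
nonempty clan. Hence, by (b) and \eqref{rank}, if $H_n\geq2l'$ then
\begin{equation}\label{logY}
S_{\tau_{H_n-2l'}}\leq\log Y_n\leq S_{\tau_{H_n}}+C\log n .
\end{equation}

\section{The case of a stable limit}\label{sec_stable}

Under A3 the regular variation of $r_n$ gives
\begin{equation}\label{subord}
\big(\tau_{\lfloor c_nt\rfloor}/n\big)_{t\geq0}\Longrightarrow(\sigma_t)_{t\geq0},
\qquad H_n/c_n\Longrightarrow\inf\{t:\sigma_t>1\}.
\end{equation}
Together with point 1) of Theorem \ref{T_strong}, this proves point 1) of Theorem
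\ref{T_functional}.

\begin{proof}[Proof of point 2) of Theorem \ref{T_functional}]
Several times are now involved, so we return to the original model. Let $H_{j,k}$
be the number of prospective minima at time $k$ which lie in $[j,k)$. It is
distributed as $H_{k-j}$, and $H_{j,k}\leq H_{j,i}+H_{i,k}$ for $j\leq i\leq k$.
In particular, $H_k-H_j\leq H_{j,k}$. Since $\PP(H_s\geq m)\leq(1-r_s)^m$, regular
variation gives
\[
\|H_s\|_p\leq C_pc_s\leq C_p(s/n)^{\rho/2}c_n,\quad1\leq s\leq n .
\]
Fix $T\geq1$ and $p>2/\rho$. For $\delta\leq1$, let $\varpi_n(\delta)$ be the
maximum of $(H_k-H_j)/c_n$ over $0\leq j\leq k\leq nT$ with $k-j\leq\delta n$.
Every interval $[j,k)$ is a disjoint union of dyadic intervals, with at most two
of each length. Therefore
\begin{equation}\label{modulus}
\|\varpi_n(\delta)\|_p\leq C\sum_{i\geq0:\,2^i\leq\delta n}
(nT2^{-i})^{1/p}(2^i/n)^{\rho/2}\leq C\delta^{\rho/2-1/p},
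\end{equation}
where $C$ depends on $T$ and $p$. In particular, $\max_{k\leq nT}H_k/c_n$ is tight.
By \eqref{strong}, $\max_{k\leq nT}|N_k-\theta H_k|/c_n\to0$ in probability. It is
thus enough to prove the statement with $H_k$ in place of $N_k/\theta$.

We use the following result of Chaumont and Doney
\cite[Theorem 2 and Corollary 1]{CD10}. Suppose that a rescaled random walk
converges to a L\'evy process for which $0$ is regular for $(0,\infty)$. Then its
number of strict ascending ladder epochs, divided by
$\exp(\sum_kk^{-1}e^{-k/n}\PP(S_k>0))$, converges jointly with it to the local
time at the supremum, normalised as above. In our case regularity follows from
$\rho>0$, and the norming constant equals $1/(1-\EE e^{-\tau/n})\sim c_n$. Apply
this to the walk reversed at time $\lfloor nt\rfloor$. As $\mathcal S$ is a.s.\
continuous at $t$, we get
\[
\big(S_{\lfloor n\cdot\rfloor}/a_n,\ H_{\lfloor nt\rfloor}/c_n\big)
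\Longrightarrow(\mathcal S,\mathcal H_t).
\]
Each $\mathcal H_t$ is a measurable function of $\mathcal S$, so the convergence
holds jointly for finitely many $t$.

By \eqref{modulus}, along any countable set of times the supremum of
$\mathcal H_t-\mathcal H_s$ over $s\leq t\leq\min(s+\delta,T)$ tends to zero a.s.\
as $\delta\downarrow0$. Hence $\mathcal H$ has right and left limits along the
rationals. The right limits $\mathcal H_{t+}$ form a c\`adl\`ag process without
positive jumps, and $\mathcal H_{t+}\leq\mathcal H_t$ a.s.\ for each $t$. Now
$\mathcal H_t$ is distributed as $t^\rho\mathcal H_1$ and has all moments, so
$\EE\mathcal H_{t+}=\EE\mathcal H_t$. We have thus obtained a version of
$\mathcal H$. The same argument for left limits shows that it has no fixed
discontinuities.

Finally, for $j\leq i\leq k\leq nT$ with $k-j\leq\delta n$,
\[
H_k-c_n\varpi_n(\delta)\leq H_i\leq H_j+c_n\varpi_n(\delta).
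\]
So $\varpi_n(\delta)$ bounds the distance of $H_i/c_n$ from the segment between
$H_j/c_n$ and $H_k/c_n$, which is the $M_1$ oscillation. Together with the
convergence of finite-dimensional distributions, the same inequalities show that
the ordinary oscillations near $0$ and $T$ are small in probability. These facts
and the tightness of the maximum are the conditions for $M_1$ tightness
\cite[Theorem 12.12.3]{Wh02}. To conclude, recall that $M_1$ convergence to a
continuous function is locally uniform.
\end{proof}

\section{The case of finite variance}\label{sec_var}

\begin{proof}[Proof of Theorem \ref{T_Fisher}]
Here A3 holds with $\rho=1/2$. For $k=1,2$,
\[
\EE h^k=\int\EE[(X-y)^k;X>y]\,V(dy)\leq\EE[(X^+)^kV(X^+)].
\]
So $\mu:=\EE h$ is finite, and $\EE h^2<\infty$ under the assumption of point 2).

1) In the reversed model, $\max_{m\leq H_n}|S_{\tau_m}-\mu m|=o(H_n)$ a.s. Hence
\[
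\sup_{x\geq0}|H_n(x,n)-(H_n-x/\mu)^+|=o(H_n).
\]
By \eqref{subord}, $H_n$ is of order $c_n$ in probability. Therefore \eqref{logY}
gives $\log Y_n/H_n\to\mu$ in probability, and the statement follows from
\eqref{strong}.

2) Put $R_m:=N_{\tau_m}-\alpha S_{\tau_m}$. Extend the sequence of blocks to all
$m\in\mathbb Z$, and let
$\bar U_m:=\lim_{i\to\infty}\Phi_m\circ\cdots\circ\Phi_{m-i}(1)$. By
\eqref{poisson} and $\alpha\mu=\theta$, the variables
\[
e_m:=D_m(\bar U_{m-1})-\alpha h_m+\psi_D(\bar U_m)-\psi_D(\bar U_{m-1})
\]
are square integrable martingale differences. They form a stationary ergodic
sequence. Conditioning on the environment shows that
$v:=\EE e_1^2\geq\EE\Upsilon(\bar U)=\theta^*>0$. The difference between $R_m$ and
$e_1+\ldots+e_m$ is at most
\[
|\psi_D(\bar U_0)|+|\psi_D(\bar U_m)|
+\sum_{i\geq1}\big(D_i(U_{i-1})-D_i(\bar U_{i-1})\big),
\]
and the series has expectation $\EE\Delta(\bar U)<\infty$. The invariance
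principle for stationary ergodic martingale differences
\cite[Theorem 18.3]{Bi99} now gives
$R_{\lfloor c_nt\rfloor}/\sqrt{c_n}\Rightarrow\sqrt v\,W_t$ as processes, where
$W$ is a standard Brownian motion.

This convergence holds jointly with \eqref{subord}, with $W$ and $\sigma$
independent. Indeed, the pair of processes is tight. Restarting the chain $U_m$
from $1$ at finitely many given indices changes $R$ by a variable with bounded
expectation, by \eqref{Delta} and Lemma \ref{L_contr}. After this change, the
increments of $(R_m,\tau_m)$ between these indices are independent, with laws
depending only on the gaps. So every limit point $(W,\sigma)$ is a two-dimensional
L\'evy process. Its first component is continuous and its second has no Gaussian
part, so they are independent by the L\'evy--It\^o decomposition.

It follows that $R_{H_n}/\sqrt{H_n}$ converges in distribution to the normal law
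with mean $0$ and variance $v$. By Lemma \ref{L_block},
$N_n-N_{\tau_{H_n}}\leq\max_{m\leq H_n+1}D_m(1)=o(\sqrt{c_n})$ in probability. By
\eqref{logY} and Donsker's theorem for the ladder heights,
$\log Y_n-S_{\tau_{H_n}}=o(\sqrt{c_n})$ in probability. This proves point 2), with
limiting variance $v/\mu$.
\end{proof}

\section{The case of a prescribed number of clans}\label{sec_local}

In this section we assume A1, A3 and A4.

\subsection{Some properties of long blocks}

Karamata's theorem gives $\EE[\tau\wedge n]\leq Cnr_n$. Choose $b_m\in\N$ with
$mr_{b_m}\to1$. Gnedenko's local limit theorem \cite[\S50]{GK54} gives
$\sup_j\PP(\tau_m=j)\leq C/b_m$. Therefore, for all $n\geq0$ and $m\geq1$,
\begin{equation}\label{smooth}
\PP(H_n=m)=\PP(n-t_{m+1}<\tau_m\leq n)\leq C\,\frac{\EE[\tau\wedge b_m]}{b_m}
\leq\frac C{m+1}.
\end{equation}
The final bound is also true for $m=0$. We next show that a long block leaves
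no more clans, up to a constant, than a typical one.

\begin{lemma}\label{L_long}
For all $p,n\in\N$ and $l\in\N_0$,
\[
\EE\big[(\Lambda(1)^p+K^\beta)(\tau\wedge n)\big]\leq C_pnr_n,\qquad
\EE[\Lambda(1)^p|\tau>l]\leq C_p .
\]
\end{lemma}

\begin{proof}
The second bound follows from the first with $n=l$, or from Lemma \ref{L_block} if
$l=0$. Given the walk $S$, the variable $D^*$ is a sum of independent indicators,
whose mean is at most $C\Sigma$ by A4. As $\Sigma\geq1$, we get
$\EE[\Lambda(1)^p|S]\leq\EE[(D^*)^p|S]\leq C_p\Sigma^p$. Also
$\EE[K^\beta|S]\leq C(2\Sigma+1)$. So it suffices to prove that
\[
\EE[\Sigma^p(\tau\wedge n)]\leq C_p\EE[\tau\wedge n].
\]

Expanding the power and using \eqref{green} and the Markov property, we get
$\sup_{x\leq0}\EE_x\Sigma^p\leq C_p$. This also holds with $\beta/2$ in place of
$\beta$. With $\Sigma_l:=\sum_{j\leq l}e^{\beta S_j}$ it follows that
\[
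\EE[\Sigma^p(\tau\wedge n)]=\sum_{l=0}^{n-1}\EE[\Sigma^p;\tau>l]
\leq2^p\sum_{l=0}^{n-1}\EE[\Sigma_l^p;\tau>l]+C_p\EE[\tau\wedge n].
\]
Further,
\[
\sum_{l=0}^{n-1}\Sigma_l^pI\{\tau>l\}
\leq p\sum_{j<\tau}\Sigma_j^{p-1}e^{\beta S_j}\big((\tau-j)\wedge n\big).
\]
A walk started at $x\leq0$ needs on average at most $C(1+|x|)$ ladder steps to
become positive. Hence Wald's identity gives
$\EE_x[\tau\wedge n]\leq C(1+|x|)\EE[\tau\wedge n]$. By the Markov property at
time $j$, the expectation of the last display is at most
\[
C_p\EE[\tau\wedge n]\,\EE\Big[\Sigma^{p-1}\sum_{j<\tau}e^{\beta S_j/2}\Big]
\leq C_p\EE[\tau\wedge n].\qedhere
\]
\end{proof}

\subsection{Estimates given the number of blocks}

\begin{lemma}\label{L_cond}
Let $n,m\in\N$ and $\Xi:=|A_n-\theta m|+|B_n-\theta^*m|$. For every integer
$p\geq2$,
\[
\PP(H_n=m)\leq Cr_n,\qquad\EE[\Xi^p;H_n=m]\leq C_pm^{p/2}r_n .
\]
\end{lemma}

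\begin{proof}
1) On $\{H_n=m\}$ we have $\tau_{m+1}>n$, and so
\begin{equation}\label{bias}
1\leq\frac1n\sum_{i=1}^{m+1}(t_i\wedge n).
\end{equation}
Let $J\subset\{1,\ldots,m\}$ have at most $\lceil m/2\rceil$ elements. Let
$i\leq m$, and let $\Psi\geq0$ be a function of the blocks with indices in
$J\cup\{i\}$. Conditioning on these blocks and applying \eqref{smooth} to the
others, we obtain
\begin{equation}\label{bias1}
\EE[\Psi\,(t_i\wedge n);H_n=m]\leq\frac Cm\,\EE[\Psi\,(t_i\wedge n)].
\end{equation}
If $\Psi\geq0$ is a function of the first $m$ blocks, then by independence
\begin{equation}\label{bias2}
\EE[\Psi\,(t_{m+1}\wedge n);H_n=m]\leq Cnr_n\EE\Psi .
\end{equation}
Taking $\Psi=1$ in \eqref{bias}--\eqref{bias2} proves the first bound.

2) To use \eqref{bias1}, we have to remove the dependence between groups of
blocks. For an interval of indices $J=(a,b]$ and $u\in(0,1]$, put $v_a:=u$,
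$v_i:=\Phi_i(v_{i-1})$ and
\begin{gather*}
\Theta_J(u):=\Big|\sum_{i\in J}(\Lambda_i(v_{i-1})-\theta)\Big|
+\Big|\sum_{i\in J}(\Upsilon_i(v_{i-1})-\theta^*)\Big|,\\
\Omega_J:=\sup_{0<u\leq1}\big(\Theta_J(u)-(\log u)^2\big).
\end{gather*}
The variable $\Omega_J\geq0$ depends only on the blocks with indices in $J$. We
claim that
\begin{equation}\label{Omega}
\EE\Omega_J^p\leq C_p|J|^{p/2}.
\end{equation}
We may assume $a=0$. By \eqref{lip}, $\Theta_J(u)\leq\Theta_J(1)+2\Delta(u)$, so
\[
\Omega_J\leq\Theta_J(1)+\sup_{s\in\N_0}\big(2\Delta(e^{-s-1})-s^2\big).
\]
For $s\geq1$, \eqref{Delta} gives
\[
\EE\big[(2\Delta(e^{-s-1})-s^2)^+\big]^p
\leq s^{-2p-4}\,\EE\big[2\Delta(e^{-s-1})\big]^{2p+2}\leq C_ps^{-2}.
\]
Summing over $s$ and using Lemma \ref{L_window} for $\Theta_J(1)$, we get
\eqref{Omega}.

3) Put $\Xi':=|A_{\tau_m}-\theta m|+|B_{\tau_m}-\theta^*m|$. On $\{H_n=m\}$ we
have $\Xi\leq\Xi'+2\Lambda_{m+1}(1)$. By Lemma \ref{L_long} and step 1),
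\[
\EE[\Lambda_{m+1}(1)^p;H_n=m]\leq C_p\PP(H_n=m)\leq C_pr_n .
\]
It remains to treat $\Xi'$. Fix $i\leq m+1$. The set $\{1,\ldots,m\}\setminus\{i\}$
splits into at most three intervals $J$, each with at most $\lceil m/2\rceil$
elements. By \eqref{affine}, $1/U_a\leq1+K_1+\ldots+K_m$ for all $a\leq m$. Hence
\[
\Xi'\leq\sum_J\Omega_J+3\log^2(1+K_1+\ldots+K_m)+(2\Lambda_i(1)+C)I\{i\leq m\},
\]
and therefore
\[
(\Xi')^p\leq C_p\Big(1+\sum_J\Omega_J^p+\sum_{a=1}^mK_a^\beta
+\Lambda_i(1)^pI\{i\leq m\}\Big).
\]
Each term on the right is an admissible $\Psi$ in \eqref{bias1} if $i\leq m$, and
in \eqref{bias2} if $i=m+1$. By \eqref{Omega} and Lemmas \ref{L_block} and
\ref{L_long}, $\EE[(\Xi')^p(t_i\wedge n);H_n=m]$ is at most
$C_pm^{p/2-1}nr_n$ in the first case and $C_pm^{p/2}nr_n$ in the second. Summing
over $i$ and using \eqref{bias} finishes the proof.
\end{proof}

The next lemma shows that the last, incomplete, block is rarely short.

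\begin{lemma}\label{L_sing}
We have
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{m\geq1}
r_n^{-1}\PP(H_n=m,\ \tau_m>(1-\delta)n)=0 .
\]
\end{lemma}

\begin{proof}
Let $\delta,\varepsilon\in(0,1/2)$. By \eqref{smooth} and Lemma \ref{L_cond},
$\PP(H_s=m-1)\leq C\min(1/m,r_s)$ for all $s\geq0$. Since $t_1,\ldots,t_m$ are
exchangeable on $\{H_n=m\}$,
\begin{align*}
\PP(H_n=m,\tau_m>n/2)&\leq\frac{2m}n\EE[t_1;H_n=m]
\leq\frac{Cm}n\EE\big[\tau\min(1/m,r_{n-\tau});\tau\leq n\big]\\
&\leq C\,\PP((1-\varepsilon)n<\tau\leq n)+Cm\,r_{\lfloor\varepsilon n\rfloor}r_n .
\end{align*}
If $mr_n\leq\varepsilon^2$ and $n$ is large, this is at most $C\varepsilon r_n$ by
regular variation, with $C$ independent of $\varepsilon$. If $mr_n>\varepsilon^2$,
then $n/b_m$ is bounded by a constant depending on $\varepsilon$. For large $n$ we
then have
\[
\PP(H_n=m,\tau_m>(1-\delta)n)\leq\frac C{b_m}\sum_{0\leq l<\delta n}r_l
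\leq C(\varepsilon)\delta^{1-\rho}r_n .
\]
Let $\delta\downarrow0$ and then $\varepsilon\downarrow0$.
\end{proof}

Let $N$ be a sum of independent indicators with mean $A$ and variance $B$, and let
$\varphi$ be the standard normal density. Platonov's local limit theorem (see
\cite{Pi97}) states that, with an absolute constant $C$,
\begin{equation}\label{PB}
\sup_k\Big|\PP(N=k)-\frac1{\sqrt B}\varphi\Big(\frac{k-A}{\sqrt B}\Big)\Big|
\leq\frac CB .
\end{equation}
In particular, $\PP(N=k)\leq C/\sqrt{1+B}$. Split the indicators into two groups,
each with variance at least $B/2-1/4$. If $N=k$, the sum of one group deviates
from its mean by at least $|k-A|/2$. Applying Chebyshev's inequality to this group
and the previous bound to the other one, we find
\begin{equation}\label{PB2}
\PP(N=k)\leq\frac{C\sqrt{1+B}}{1+B+(k-A)^2}.
\end{equation}

\begin{lemma}\label{L_dom}
Put $w(m,k):=\sqrt m/(m+(k-\theta m)^2)$. For $n,m\in\N$, $k\in\N_0$ and every
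event $\mathcal A$ determined by $\env$,
\[
\PP(N_n=k,H_n=m,\mathcal A)\leq Cw(m,k)\sqrt{r_n\PP(H_n=m,\mathcal A)}
\leq Cw(m,k)r_n .
\]
\end{lemma}

\begin{proof}
Let $y:=1+\Xi/\sqrt m$. Then $1+B_n\leq Cmy$. Considering separately the cases
$\Xi\leq\theta^*m/2$ and $\Xi>\theta^*m/2$, we also get $m\leq C(1+B_n)y^2$. Hence
\[
m+(k-\theta m)^2\leq3my^2+2(k-A_n)^2\leq Cy^4\big(1+B_n+(k-A_n)^2\big).
\]
So \eqref{PB2} gives $\PP(N_n=k|\env)\leq Cy^5w(m,k)$. Now apply the
Cauchy--Schwarz inequality and Lemma \ref{L_cond} with $p=10$.
\end{proof}

We have $w(m,k)\leq Cm^{-3/2}$ for $m\geq2k/\theta$, and
$w(m,k)\leq C\sqrt k/(k+(k-\theta m)^2)$ otherwise. Therefore, for $R\geq1$,
\begin{equation}\label{sumw}
\sup_{k\geq0}\sum_{m\geq1}w(m,k)\leq C,\qquad
\limsup_{k\to\infty}\sum_{m:|\theta m-k|>R\sqrt k}w(m,k)\leq\frac CR .
\end{equation}

\subsection{Proof of Theorem \ref{T_local}}

Let $q_l(u,\cdot)$ be the law of $\sum_{j\leq l}I\{\omega_j\leq p_j(u)\}$ given
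$\tau>l$. By Lemma \ref{L_long}, its mean is bounded uniformly in $l$ and $u$.
Conditioning on the first $m$ blocks, we get, for $\delta\in(0,1)$,
\begin{equation}\label{main}
\PP\big(N_n=k,H_n=m,\tau_m\leq(1-\delta)n\big)
=\EE\big[r_{n-\tau_m}\,q_{n-\tau_m}(U_m,k-N_{\tau_m});\tau_m\leq(1-\delta)n\big].
\end{equation}
We treat fixed $k$ and growing $k$ in turn.

\medskip
1) \emph{Fixed $k$.} We apply Lemma 2.5 of \cite{AGKV05} to the walk $-S$ (see
also \cite{DLVZ20} for environments with immigration). It states that under A3
there is a law $\PP^-$ of the environment with the following property. If $O_l$
are uniformly bounded functions of the first $l$ elements of $\env$ and
$O_l\to O_\infty$ $\PP^-$-a.s., then $\EE[O_l|\tau>l]\to\EE^-O_\infty$. Take for
$O_l$ the probability, given $\env$, that $\sum_{j\leq l}I\{\omega_j\leq p_j(u)\}=s$.
It converges because the sum is monotone in $l$. Hence
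\[
q_l(u,s)\to q(u,s):=\PP^-\Big(\sum_{j\geq1}I\{\omega_j\leq p_j(u)\}=s\Big).
\]
Since the means are bounded, $q(u,\cdot)$ is a probability measure on $\N_0$. Thus
$\sum_jp_j(u)<\infty$ $\PP^-$-a.s., and $q(u,0)=\EE^-\prod_j(1-p_j(u))>0$ for
$u<1$.

By \eqref{main}, bounded convergence and Lemma \ref{L_sing}, for each $m\geq0$,
\[
r_n^{-1}\PP(N_n=k,H_n=m)\to\EE\,q(U_m,k-N_{\tau_m}).
\]
Lemma \ref{L_dom} and \eqref{sumw} allow us to sum over $m$. This gives
\begin{equation}\label{fixed}
c_n\PP(N_n=k)\to\pi_kg_\rho(0),\qquad
\pi_k:=\sum_{m\geq0}\EE\,q(U_m,k-N_{\tau_m})<\infty .
\end{equation}
Let $k\geq1$. With positive probability, $X_1<0$ and $G_j(0)<1$ for
$2\leq j\leq k+1$. On this event $U_{k+1}<1$, $p_j(1)<1$ for all $j\geq2$, and
$p_j(1)>0$ for $2\leq j\leq k+1$. Hence $\PP(N_{\tau_{k+1}}=k|\env)>0$ there, and
so $\pi_k>0$.

\medskip
2) \emph{Growing $k$.} Let $n\to\infty$ and $k\to\infty$ with
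$k/(\theta c_n)\to x\in[0,\infty]$. We prove that
\begin{equation}\label{growing}
c_n\PP(N_n=k)\to g_\rho(x)/\theta,
\end{equation}
where $g_\rho(\infty):=0$. Fix $R\geq1$ and $\delta\in(0,1)$, and put
$\mathcal M:=\{m:|\theta m-k|\leq R\sqrt k\}$. We have
$\PP(N_n=k,H_n=0)=r_nq_n(1,k)\leq Cr_n/k$. Together with Lemmas \ref{L_sing} and
\ref{L_dom} and with \eqref{sumw} and \eqref{main}, this gives
\begin{equation}\label{reduce}
\limsup\Big|\frac{\PP(N_n=k)}{r_n}-\sum_{m\in\mathcal M}\EE[\vartheta_mQ_m]\Big|
\leq\frac CR+\varepsilon(\delta).
\end{equation}
Here $\varepsilon(\delta)\to0$ as $\delta\downarrow0$, and
\[
\vartheta_m:=\frac{r_{n-\tau_m}}{r_n}I\{\tau_m\leq(1-\delta)n\},\qquad
Q_m:=\sum_{s\geq0}q_{n-\tau_m}(U_m,s)\,\PP(N_{\tau_m}=k-s|\env),
\]
with $\vartheta_m=Q_m=0$ if $\tau_m>n$.

Let $m_0:=\lfloor k/\theta\rfloor$ and
$\vartheta(t):=(1-t)^{-\rho}I\{t\leq1-\delta\}$. The variables $\vartheta_m$ are
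uniformly bounded, and
\begin{equation}\label{time}
\max_{m\in\mathcal M}\EE|\vartheta_m-\vartheta(\tau_{m_0}/n)|\to0 .
\end{equation}
Indeed, if $x<\infty$, then by \eqref{subord}
$\max_{m\in\mathcal M}|\tau_m-\tau_{m_0}|/n\to0$ in probability, while
$\tau_{m_0}/n\Rightarrow\sigma_x$, whose law has no atom at $1-\delta$. If
$x=\infty$, then $\min_{m\in\mathcal M}\tau_m/n\to\infty$ in probability, and we
put $\sigma_\infty:=\infty$.

Since $\varphi$ is Lipschitz and the laws $q_l(u,\cdot)$ have bounded means,
\eqref{PB} shows that, on $\{\tau_m\leq n\}$,
\[
\Big|Q_m-\frac1{\sqrt{B_{\tau_m}}}
\varphi\Big(\frac{k-A_{\tau_m}}{\sqrt{B_{\tau_m}}}\Big)\Big|\leq\frac C{B_{\tau_m}}.
\]
Put $\chi:=(A_{\tau_{m_0}}-k)/\sqrt k$. By Lemma \ref{L_window}, $\|\chi\|_2\leq C$
and, uniformly in $m\in\mathcal M$,
\[
\Big\|\frac{A_{\tau_m}-k}{\sqrt k}-\chi-\frac{\theta m-k}{\sqrt k}\Big\|_2
=O(k^{-1/4}),\qquad
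\Big\|\frac{B_{\tau_m}}k-\frac{\theta^*}\theta\Big\|_2=O(k^{-1/2}).
\]
The event $\{B_{\tau_m}<\theta^*k/(2\theta)\}$ thus has probability $O(1/k)$, and
$\sqrt kQ_m\leq\sqrt k$ on it. Off this event $\sqrt kQ_m$ is bounded. Let
$\varphi_*$ be the centred normal density with variance $\theta^*/\theta$. We
conclude that
\begin{equation}\label{space}
\max_{m\in\mathcal M}\EE\Big[\Big|\sqrt k\,Q_m
-\varphi_*\Big(\chi+\frac{\theta m-k}{\sqrt k}\Big)\Big|;\tau_m\leq n\Big]\to0 .
\end{equation}
The set $\mathcal M$ has $O(\sqrt k)$ elements. Combining \eqref{time} and
\eqref{space} and recognising a Riemann sum, we obtain
\[
\sum_{m\in\mathcal M}\EE[\vartheta_mQ_m]
=\frac1\theta\,\EE\Big[\vartheta(\tau_{m_0}/n)\int_{-R}^R\varphi_*(\chi+y)\,dy\Big]
+o(1).
\]
As $R\to\infty$, the integral tends to $1$ in $L^1$, uniformly in $k$, because
$\|\chi\|_2\leq C$. Moreover,
$\EE\vartheta(\tau_{m_0}/n)\to\EE\vartheta(\sigma_x)$. Letting $R\to\infty$ and
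then $\delta\downarrow0$ in \eqref{reduce}, we find
\[
\frac{\PP(N_n=k)}{r_n}\to\frac1\theta\,\EE[(1-\sigma_x)^{-\rho};\sigma_x<1]
=\frac{\Gamma(1-\rho)}\theta\,g_\rho(x).
\]
The last equality is the standard formula for the density of the first passage
time of $\sigma$. It can be checked by replacing the level $1$ by $t$: both
$\EE[(t-\sigma_x)^{-\rho};\sigma_x<t]/\Gamma(1-\rho)$ and the density at $x$ of the
passage time over $t$ have Laplace transform $z^{\rho-1}\exp(-xz^\rho)$ in $t$.
This proves \eqref{growing}.

\medskip
3) \emph{Conclusion.} By \eqref{fixed} we can choose $n_k\to\infty$ such that
$k/c_{n_k}\to0$ and $c_{n_k}\PP(N_{n_k}=k)-\pi_kg_\rho(0)\to0$ as $k\to\infty$.
Comparing with \eqref{growing} for $x=0$ gives $\pi_k\to1/\theta$. Finally, every
sequence of pairs $(n,k)$ with $n\to\infty$ has a subsequence along which either
$k$ is constant or the assumptions of step 2) hold. In both cases
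$c_n\PP(N_n=k)-\pi_kg_\rho(k/(\theta c_n))\to0$. The convergence is therefore
uniform in $k$, and Theorem \ref{T_local} is proved.\qed

\end{document}
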